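\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathcal T}
\newcommand{\M}{\mathcal M}
\newcommand{\F}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\ep}{\varepsilon}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title{{\sc Comonotone approximation of periodic functions of several variables}\thanks{{\it AMS classification:} 41A29, 42A10, 41A25, 41A63. {\it Keywords and phrases:} Comonotone approximation, Spurious local extrema, Trigonometric polynomials of several variables, Jackson-type estimates.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

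\begin{document}
\maketitle

\begin{abstract}
We approximate a periodic function of $d$ variables by trigonometric polynomials that have local minima and maxima where the function has them, and nowhere else. For $d=1$ this is comonotone approximation, and Jackson's theorem is known to hold. We prove that for $d\ge2$ every Jackson-type estimate fails, even for functions with one minimum and one maximum. We also find the size of the loss: on the Lipschitz class, the error of approximation is of order $n^{-1}(\log n)^{1/d}$, up to powers of $\log\log n$.
\end{abstract}

\section{Introduction}
A polynomial is comonotone with a function of one variable if the two have the same points of local minimum and of local maximum. In this form the requirement makes sense in any dimension: the approximation may not create spurious extrema. We determine here when Jackson-type estimates survive this requirement. In two or more variables they never do, and we show that for Lipschitz functions the price is a fractional power of $\log n$.

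Let $C=C^0$ be the space of real continuous functions on $\mathbb T^d:=(\R/2\pi\Z)^d$, with the uniform norm $\|\cdot\|$. We write $C^r$, respectively $W^r$, for the functions with continuous, respectively essentially bounded, derivatives of order $r$. By $\T_n$ we denote the real trigonometric polynomials of degree $<n$ in each variable.

Let $Y=(Y^-,Y^+)$ be a pair of disjoint nonempty finite subsets of $\mathbb T^d$. Denote by $\M(Y)$ the set of Morse functions (smooth functions all of whose critical points are nondegenerate) whose set of local minima is $Y^-$ and whose set of local maxima is $Y^+$. Let $\Delta^{(1)}(Y)$ be the closure of $\M(Y)$ in $C$, and put
$$
E_n^{(1)}(f,Y):=\inf\{\|f-T_n\|:\ T_n\in\T_n\cap\Delta^{(1)}(Y)\}.
$$
If $d=1$ and the points of $Y^-$ and $Y^+$ alternate, these are the usual class of piecewise monotone functions and the usual error of comonotone approximation. The question is whether, for $f\in C^r\cap\Delta^{(1)}(Y)$,
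\begin{equation}\label{J}
E_n^{(1)}(f,Y)\le\frac c{n^r}\,\omega_k\left(f^{(r)},\frac1n\right),\quad n\ge n_0,
\end{equation}
with $c$ and $n_0$ independent of $f$. Here
$$
\omega_k(f^{(r)},t):=\max_{|\alpha|=r}\ \sup_{|h|_\infty\le t}\|\Delta_h^k\partial^\alpha f\|.
$$

For $d=1$ the subject began with the theorem of Lorentz and Zeller \cite{LZ} on bell-shaped functions. Pleshakov \cite{Pl} proved (\ref{J}) with $r=0$ and $k=1$ for any number of extrema. The classification was completed by Leviatan and Shevchuk \cite{LS}, who found all the cases in which the constants do not depend on the position of the extrema. If such dependence is allowed, then (\ref{J}) fails only for $r=0$, $k\ge3$, and for $r=1$, $k\ge4$ (see \cite{LS} and the references there).

In several variables, Jackson-type estimates are known for convex approximation (Shvedov \cite{Sh}, Bondarenko, Prymak and Shevchuk \cite{BPS}) and for certain kinds of multivariate monotonicity (Gal and Gal \cite{GG}). Those constraints define convex cones, whereas for $d\ge2$ the absence of extra extrema is not a sign condition on a derivative. Two other lines of work are closer to our problem. Lerario and Stecconi \cite{LSt} approximate a Morse function by a polynomial with an isotopic critical set. Their bound for the degree grows as the function approaches a degenerate one, so it is not uniform on any smoothness class. Edelsbrunner, Morozov and Pascucci \cite{EMP}, and Bauer, Lange and Wardetzky \cite{BLW}, remove superfluous extrema from piecewise linear and discrete functions on surfaces, with a controlled uniform error. We know of no earlier estimate of $E_n^{(1)}(f,Y)$, $d\ge2$, in terms of the smoothness of $f$ alone.

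\begin{remark}
The new feature for $d\ge2$ is that a function may have many long valleys at different heights. If a polynomial has no local minima in them, then the floors of its valleys must be almost horizontal. We bound how nearly horizontal they can be by applying the length--area method \cite{Ah} on a complex algebraic curve. We nearly attain this bound by bending the floors slightly. The bending is modeled on the curve $x_2=x_1^\sigma,\dots,x_d=x_{d-1}^\sigma$, familiar from examples of large {\L}ojasiewicz exponents (see \cite{Ko}). The combinatorial part of the construction follows the ideas of \cite{Fo}, \cite{EMP} and \cite{BLW}.
\end{remark}

We call an open set $U\subseteq\mathbb T^d$ a {\it well} of $f\in C$ if $\inf_Uf<\inf_{\partial U}f$, where $\inf\emptyset=\infty$. A well of $f$ contains a local minimum of $f$, and it is a well of all functions close to $f$. Therefore, if $f\in\Delta^{(1)}(Y)$, then
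\begin{equation}\label{well}
\text{every well of $f$ meets $Y^-$, and every well of $-f$ meets $Y^+$.}
\end{equation}

\section{Main results}
From now on $d\ge2$. We begin with the positive result.
\begin{theorem}\label{T1}
For every $Y$ there is an $n_0(Y)$ with the following property. If $f\in\Delta^{(1)}(Y)$ is not constant and $n\ge n_0(Y)$, then there is a polynomial $T_n\in\T_n\cap\M(Y)$ such that
\begin{equation}\label{up}
\|f-T_n\|\le c(d)\,\omega_1\left(f,\frac{(\log n)^{1/d}\log\log n}n\right).
\end{equation}
\end{theorem}
\begin{remark}\label{R}
The proof uses only $(\ref{well})$, so this condition characterizes $\Delta^{(1)}(Y)$. If $d=2$, every function in $\M(Y)$ has $\#Y^-+\#Y^+$ saddles, so $T_n$ has no superfluous critical points of any kind. If $d\ge3$, our polynomial has many saddles.
\end{remark}
The factor $(\log n)^{1/d}$ cannot be replaced by a smaller power of $\log n$. This remains so even if a very large number of spurious minima is tolerated.
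\begin{theorem}\label{T2}
For every $Y$ and $r\ge1$ there is a function $f\in W^r\cap\Delta^{(1)}(Y)$ with the following property. For each $0<\gamma<1$ there is a $c>0$ such that, for all large $n$, every $T_n\in\T_n$ with at most $n^{d-\gamma}$ pairwise disjoint wells satisfies
\begin{equation}\label{low}
\|f-T_n\|\ge\frac c{n^r}\left(\frac{\log n}{\log\log n}\right)^{r/d}.
\end{equation}
In particular, by $(\ref{well})$, the same lower bound holds for $E_n^{(1)}(f,Y)$.
\end{theorem}
If $f\in W^{r+k}$, then $\omega_k(f^{(r)},t)=O(t^k)$. Hence Theorem \ref{T2} settles the question about (\ref{J}).
\begin{corollary}
For all $Y$, $r\ge0$ and $k\ge1$, there is an $f\in C^r\cap\Delta^{(1)}(Y)$ such that
$$
\lim_{n\to\infty}\frac{n^rE_n^{(1)}(f,Y)}{\omega_k(f^{(r)},1/n)}=\infty.
$$
Thus $(\ref{J})$ is false even with $c$ and $n_0$ depending on $f$.
\end{corollary}
For the class $\mathrm{Lip}:=\{f:\omega_1(f,t)\le t,\ t>0\}$, the two theorems give
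\begin{corollary}
For every $Y$ and all large $n$,
$$
\frac{c(Y)}n\left(\frac{\log n}{\log\log n}\right)^{1/d}\le\sup_{f\in\mathrm{Lip}\cap\Delta^{(1)}(Y)}E_n^{(1)}(f,Y)\le\frac{c(d)}n(\log n)^{1/d}\log\log n.
$$
\end{corollary}
The tables compare the known picture with the new one. A pair $(r,k)$ is marked ``$+$'' if (\ref{J}) holds with constants that may depend on $Y$, and ``$-$'' if it does not.
$$
\begin{matrix}
r&\vdots&\vdots&\vdots&\vdots&\\
2&+&+&+&+&\cdots\\
1&+&+&+&-&\cdots\\
0&+&+&-&-&\cdots\\
&1&2&3&4&k
\end{matrix}
\qquad\qquad
\begin{matrix}
r&\vdots&\vdots&\vdots&\vdots&\\
2&-&-&-&-&\cdots\\
1&-&-&-&-&\cdots\\
0&-&-&-&-&\cdots\\
&1&2&3&4&k
\end{matrix}
$$
$$
d=1\hspace{4.6cm}d\ge2
$$
We do not determine the exact power of $\log\log n$. Nor do we know whether (\ref{up}) extends to moduli of higher order.

\section{Nearly critical points}
In this section we write the points of $\mathbb C^d$ as $(x,y)$, where $x\in\mathbb C^{d-1}$ and $y\in\mathbb C$. We use B\'ezout's inequality: a system of $m$ polynomial equations of degree $\le D$ has at most $D^m$ isolated solutions in $\mathbb C^m$ (see \cite[\S12.3]{Fu}).
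\begin{lemma}\label{flat}
Let $R,D\ge2$ be integers with $R^d\ge2D^{d-1}$, and let $\eta>0$. Let $P$ be the sum of $a(x_1^D+\dots+x_{d-1}^D)$, $a\ne0$, and a polynomial of total degree $<D$. Assume that for all $m\in\{1,\dots,R\}$ and $\theta\in[0,1/2]$, there are at least $R^{d-1}$ points $(x,m+\theta)$ at which
\begin{equation}\label{start}
\nabla_xP=0,\qquad|\partial_yP|<\eta,\qquad|P-m|<1/4.
\end{equation}
Then
$$
L:=\log\frac1{8R\eta}\le32\pi\left(\frac DR\right)^d\log R.
$$
\end{lemma}
\begin{proof}
We may assume that $L>0$. Let $V:=\{\nabla_xP=0\}\subset\mathbb C^d$. The form of the leading terms shows that $|x|=O(1+|y|)$ on $V$. Hence $V$ is an algebraic curve, and its projection to the $y$-plane is proper. Off a finite set $\Sigma\subset\mathbb C$, this projection is an analytic covering with at most $D^{d-1}$ sheets. We use $y$ as a local coordinate on $V$.

Put $w:=\partial_yP$, so that $dP=w\,dy$ on $V$. Apart from finitely many values, $w$ takes each value at most $D^d$ times on $V$. Let $\varrho:=|w^{-1}dw/dy|$ where $\eta<|w|<1/(8R)$, and let $\varrho:=0$ elsewhere on $V$. Then, with $dA$ denoting area,
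\begin{equation}\label{area}
\iint_V\varrho^2\,dA(y)\le D^d\iint_{\eta<|w|<1/(8R)}\frac{dA(w)}{|w|^2}=2\pi LD^d.
\end{equation}

Consider the segments
$$
y_{m,\theta}(t):=(1-t)(m+\theta)+tR(\theta+\ii),\quad0\le t\le1.
$$
Their lengths are at most $\sqrt2R$. For fixed $m$, the map $(\theta,t)\mapsto y_{m,\theta}(t)$ is injective and has Jacobian $J(t)=R(1+(R-1)t)$. Thus, for all but finitely many $\theta$, none of the $R$ segments meets $\Sigma$.

For such $\theta$, lift $y_{m,\theta}$ to $V$, starting from each point that satisfies (\ref{start}). Stop the lift as soon as $|w|=1/(8R)$. On the resulting arc,
$$
|P-m|<\frac14+\frac{\sqrt2R}{8R}<\frac12.
$$
So arcs with different $m$ are disjoint. Arcs with the same $m$ are disjoint too, by the injectivity above and the uniqueness of lifts.

For fixed $\theta$ there are at least $R^d$ arcs. Those that are never stopped end at distinct points over $R(\theta+\ii)$, so there are at most $D^{d-1}\le R^d/2$ of them. On each of the others $|w|$ grows from below $\eta$ to $1/(8R)$, whence
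$$
L^2\le2R^2\left(\int_0^1\varrho\,dt\right)^2\le2R^2\int_0^1\frac{dt}J\int_0^1\varrho^2J\,dt\le4\log R\int_0^1\varrho^2J\,dt.
$$
Here $\varrho$ is taken to be $0$ after the arc is stopped. We sum over the arcs, integrate in $\theta$, and apply (\ref{area}). This gives $R^dL^2/4\le8\pi LD^d\log R$, as required.
\end{proof}

\section{Auxiliary lemmas}
In this section and the next, the positive constants $c$ and $c_i$ depend only on $d$, and the integer $N$ is sufficiently large. In this section functions are $2N$-periodic in each variable, and points are considered modulo $2N$. Put
$$
\eta:=(2N)^{-d},\qquad\ep:=\eta/(4d).
$$
We fix a pair $Y$ whose points are more than $2$ apart in the norm $|\cdot|_\infty$, and a continuous $f$ that satisfies (\ref{well}) and
\begin{equation}\label{norm}
|f(x)-f(x')|\le1\quad\text{if}\quad|x-x'|_\infty\le2.
\end{equation}

For $p\in\Z^d$, let $\nu(p)$ be the number of odd coordinates of $p$. Let $\Gamma^-$, respectively $\Gamma^+$, be the graph whose vertices are the points with $\nu=0$, respectively $\nu=d$, and whose edges are the segments of length $2$ between them. For $y\in Y^\pm$, choose a vertex $p_y$ of $\Gamma^\pm$ with $|p_y-y|_\infty\le1$, and call it a {\it root}. By a {\it forest} we mean a spanning forest with exactly one root in each tree. The lattice points of a forest are its vertices and the midpoints of its edges.

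\begin{lemma}\label{forest}
There are disjoint forests $\F^\pm\subset\Gamma^\pm$, and a function $F_0$ on the lattice with $|F_0-f|\le5$, such that each unit step towards the root in $\F^\pm$ increases $\pm F_0$ by at least $\eta$.
\end{lemma}
\begin{proof}
We use Kruskal's algorithm. Enumerate the lattice points so that $f$ is nondecreasing, and examine the edges of $\Gamma^-$ in the order of their midpoints. At each stage, call two vertices equivalent if they are joined by accepted edges, or if both are so joined to roots. Accept an edge if and only if its endpoints are not equivalent. Once an edge has been examined its endpoints are equivalent, so the accepted edges form a forest $\F^-$. We construct $\F^+$ in the same way, using the reverse order.

If $d\ge3$, then $\Gamma^-$ and $\Gamma^+$ are disjoint. Let $d=2$, and let an accepted edge $e$ of $\Gamma^-$ cross the edge $e'$ of $\Gamma^+$. Let $S$ be the equivalence class of one endpoint of $e$, just before $e$ is examined. No edge leaving $S$ precedes $e$. Each face of $\Gamma^-$ has an even number of edges leaving $S$, so the edges of $\Gamma^+$ that cross them form a graph with even degrees. Thus $e'$ lies on a cycle of this graph. In the reverse order all the other edges of the cycle precede $e'$, and so $e'$ is rejected. Hence the forests are disjoint.

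Let $v$ be a vertex of $\Gamma^-$. The component of $\{f<f(v)+1\}$ that contains $v$ is a well, so it contains a curve from $v$ to some $y\in Y^-$. Following the cubes $\{|x-v'|_\infty\le1\}$, $\nu(v')=0$, that this curve meets, we get a path in $\Gamma^-$ from $v$ to $p_y$ that stays within $|\cdot|_\infty$-distance $2$ of the curve. On this path $f\le f(v)+2$. So $v$ is already joined to a root when all midpoints with $f\le f(v)+2$ have been examined. By (\ref{norm}), for every lattice point $p\in\F^-$ we have $f\le f(p)+4$ at the lattice points of the path in $\F^-$ from $p$ to its root.

Let $F_0(p)$ be the maximum of $f$ over these points, plus $\eta$ times the length of the path. Define $F_0$ on $\F^+$ symmetrically, and put $F_0:=f$ at the remaining lattice points.
\end{proof}

We now turn $F_0$ into a smooth function with no superfluous extrema. Put $c_0:=2d+12$ and $F:=F_0+3c_0\nu^*$, where $\nu^*:=0$ on $\F^-$, $\nu^*:=d$ on $\F^+$, and $\nu^*:=\nu$ elsewhere.

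A {\it side} is a unit segment $[p,q]$ between lattice points, written so that $\nu(q)=\nu(p)+1$. It is {\it flat} if it lies in one of the forests. On every other side $\nu^*(q)-\nu^*(p)\ge1$. A flat side is {\it reversed} if $F(q)<F(p)$. The reversed sides are exactly the first unit steps from the non-root vertices towards their roots, so they are pairwise disjoint. Let $Z$ be the set of lattice points that lie on no reversed side. It consists of the roots and of the lattice points outside the forests.

For $p\in\Z^d$, put
$$
H_p(\xi):=\begin{cases}\dfrac{(-1)^{p_1}}d\displaystyle\sum_{j<k}\xi_j^2\xi_k^2,&\nu(p)\in\{0,d\},\\[3ex]
\displaystyle{\sum_k}'(-1)^{p_k}\xi_k^2,&0<\nu(p)<d,\end{cases}
$$
where the prime means that if $p$ is the midpoint of an edge of a forest, then the direction of this edge is omitted. For $p\in Z$, put $L_p(\xi):=\sum_k(-1)^{p_k}\xi_k^2$. If $p$ lies on a reversed side of direction $i$, define $L_p$ by the same sum with the $i$th term replaced by $\pm\xi_i$. The sign is chosen so that this term increases along the side in the same direction as $F$. Set
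$$
G_p(x):=F(p)+H_p(x-p)+\ep L_p(x-p).
$$
Let $\kappa\ge0$ be an even smooth function with integral $1$ and support in $[-1/4,1/4]$, to be chosen in Lemma \ref{appr}. Put $\psi:=\kappa*\mathbf 1_{[-1/2,1/2]}$ and $\psi_p(x):=\prod_k\psi(x_k-p_k)$, so that $\sum_p\psi_p=1$. Finally, let
$$
G:=\sum_{p\in\Z^d}\psi_pG_p.
$$
Clearly, $\|f-G\|\le c$. Denote by $\rho(x)$ the second largest of the numbers $\dist(x_k,\Z)$. This is the $|\cdot|_\infty$-distance from $x$ to the union of all sides.

\begin{lemma}\label{grad}
There is a constant $c_1$, independent of $\kappa$, such that
$$
|\nabla G(x)|\ge c_1\bigl(\rho(x)^6+\ep\min\{\ep,\dist(x,Z)\}\bigr),\quad x\in\R^d.
$$
\end{lemma}
\begin{proof}
After an even translation and reflections, we may assume that $x\in[0,1]^d$. In this cube,
\begin{equation}\label{dG}
\partial_kG=\sum_p\psi_p\,\partial_kG_p+\kappa(x_k-\tfrac12)\sum_{[p,q]}(\psi_p+\psi_q)(G_q-G_p).
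\end{equation}
The first sum is over the corners of the cube, and the second is over its sides of direction $k$. We call $\psi_p+\psi_q$ the weight of the side and $G_q-G_p$ its jump. Below, $H_p$ and $L_p$ are evaluated at $x-p$. In the cube we have:
\begin{itemize}
\item[(a)] $\partial_kH_p\ge0$ for all $p$ and $k$;
\item[(b)] $\partial_kL_p=-1$ if the side of the cube at $p$ of direction $k$ is reversed, and $\partial_kL_p\ge\min\{1,2|x_k-p_k|\}$ otherwise;
\item[(c)] the jump is $\ge2c_0$ on a side that is not flat, $\ge0$ on a flat side that is not reversed, and $\ge-c_0$ on a reversed side.
\end{itemize}
Indeed, (a) and (b) follow from the definitions. For (c), note that $|F_0(q)-F_0(p)|\le11$, $|H_p|\le d$, and $\ep|L_q-L_p|\le\eta/2$. Moreover, $H_q\ge H_p$ on a flat side, because $\frac1d\sum_{j<k}\xi_j^2\xi_k^2\le\sum_{k\ne i}\xi_k^2$ for all $i$ and $|\xi|_\infty\le1$. Every flat side of the cube contains $(0,\dots,0)$ or $(1,\dots,1)$, so at most two sides of the cube are reversed.

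From now on $p$ is the corner nearest to $x$, and $\xi:=x-p$. We first prove that
\begin{equation}\label{g1}
|\nabla G|\ge c\rho^3-\ep.
\end{equation}
Among the sides of a given direction, the one at $p$ has the largest weight, and the one at the opposite corner has the smallest. We claim that the second sum in (\ref{dG}) is nonnegative for all $k$ but one, and distinguish three cases.
\begin{itemize}
\item If $0<\nu(p)<d$, let $k$ be any direction that occurs in $H_p$. The side at $p$ of direction $k$ is not flat, and by (c) it outweighs the reversed sides.
\item If $\nu(p)\in\{0,d\}$ and $d=2$, the reversed sides of the square are disjoint, hence parallel. Let $k$ be the other direction.
\item If $\nu(p)\in\{0,d\}$ and $d\ge3$, let $k$ be any direction in which the side at $p$ is not reversed. Only the side at the opposite corner can then be reversed. It is outweighed by any side that contains neither of these two corners.
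\end{itemize}
So one of the two largest numbers $|\xi_k|$ has an admissible index $k$. For this $k$ we have $\partial_kH_p\ge2\rho^3/d$. Since $\psi_p\ge2^{-d}$, (a) and (b) give (\ref{g1}).

Next we prove that
\begin{equation}\label{g2}
|\nabla G|\ge c\ep\min\{\ep,\dist(x,Z)\}\quad\text{if}\quad\rho\le1/4.
\end{equation}
Let $|\xi_i|=|\xi|_\infty$, and let $I$ be the side of the cube at $p$ of direction $i$. Only the endpoints of $I$ contribute to (\ref{dG}), and $\kappa(x_k-\frac12)=0$ for $k\ne i$.

Suppose that $I$ is not reversed. Then all terms of $\partial_iG$ are nonnegative and $\psi_p\ge1/2$, so $\partial_iG\ge\ep|\xi|_\infty$. This gives (\ref{g2}), unless $p\notin Z$ and $|\xi|_\infty\le\ep/4$. In that case $G=G_p$ near $x$, and in the direction $k$ of the reversed side at $p$ we have $|\partial_kG|\ge\ep-2|\xi_k|\ge\ep/2$.

Suppose that $I$ is reversed. Then $\partial_kG\ge2\ep|\xi_k|$ for $k\ne i$, which gives (\ref{g2}) if $\rho\ge\ep$. If $\rho<\ep$, the functions $H$ of both endpoints of $I$ satisfy $|H|\le d\ep^2$ and $\partial_iH\le2\ep^2$. The jump is then at most $-\eta/2+2d\ep^2<0$, and $\partial_iG\le2\ep^2-\ep\le-\ep/2$. This proves (\ref{g2}).

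If $\rho^3$ exceeds a large constant multiple of $\ep$, the lemma follows from (\ref{g1}). Otherwise $\rho\le1/4$ and $\rho^6\le c\ep\min\{\ep,\dist(x,Z)\}$, and it follows from (\ref{g2}).
\end{proof}

\begin{lemma}\label{stab}
Let $e$ be a smooth periodic function such that
$$
|\nabla e|+|D^2e|\le c_1\rho^6+\ep^3.
$$
Then $G+e$ has exactly one critical point in each ball $|x-p|\le\ep$, $p\in Z$, and no others. This point is nondegenerate and has index $\nu(p)$. In particular, the local minima and maxima of $G+e$ are the critical points near the roots of $\F^-$ and of $\F^+$, respectively.
\end{lemma}
\begin{proof}
Outside the balls $|\nabla G|>|\nabla e|$, by Lemma \ref{grad}. In the ball about $p$ we have $G=G_p$. The matrix $M:=D^2G(p)$ is diagonal, and its entries have signs $(-1)^{p_k}$ and absolute values at least $2\ep$. In the ball $D^2(G+e)=M+O(\ep^2)$, and $|\nabla(G+e)(p)|\le\ep^3$. Hence $x\mapsto x-M^{-1}\nabla(G+e)(x)$ is a contraction of the ball into itself. At its fixed point the Hessian has the same signature as $M$.
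\end{proof}

Thus $G$ must be approximated very accurately on the sides, but only roughly away from them. Fix $A=A(d)\ge1$ such that $(\coth\pi A)^{34d}\le\frac12\sinh\pi A$, and put
$$
\sigma:=\left\lceil4\bigl(5\log\tfrac1\ep\bigr)^{1/d}\right\rceil,\qquad\ell:=\lceil16dA\log\sigma\rceil,\qquad\delta:=A/\ell,\qquad n_1:=17\ell\sigma N,
$$
$$
\phi(z):=\left(\tfrac12\sin\pi\ell z\right)^\sigma,\qquad b:=\left(\tfrac12\sinh\pi A\right)^\sigma\ge5^\sigma.
$$
Then $|\phi|\le2^{-\sigma}$ on $\R$, while $b\le|\phi|\le b^{3/2}$ on the lines $|\im z|=\delta$.

Let $\HH$ be the Banach space of periodic functions that are continuous on the tube $\{z\in\mathbb C^d:|\im z|_\infty\le\delta\}$ and analytic inside it, with the supremum norm. Indices of variables are taken modulo $d$. By a polynomial of degree $\le n_1$ we mean here a linear combination of the functions $\exp(\ii\pi m\cdot z/N)$, $|m|_\infty\le n_1$. The next lemma is a periodic form of Weierstrass division.

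\begin{lemma}\label{div}
Let $s$ be an entire $1$-periodic function with $|s(z)|\le c$ for $|\im z|\le\delta$, and let
$$
w_k(z):=\phi(z_k)\bigl(\phi(z_k)-s(z_{k+1})\bigr),\quad1\le k\le d.
$$
Then every $u\in\HH$ can be written as
$$
u=g_0+\sum_{k=1}^dw_k^8v_k,\qquad\|v_k\|_\HH\le b^{-15}\|u\|_\HH,
$$
where $g_0$ is a polynomial of degree $\le n_1$.
\end{lemma}
\begin{proof}
Let $P:=\phi^{16}$. With the variables other than $z_k$ fixed, define
$$
R_ku(z_k):=\frac1{2\pi\ii}\int u(\zeta)\,\frac{P(\zeta)-P(z_k)}{P(\zeta)(\zeta-z_k)}\left(\frac{\sin(\zeta-z_k)}{\zeta-z_k}\right)^2d\zeta,
$$
where the integral is over the boundary of the strip $|\im\zeta|\le\delta$. As a function of $z_k$, $R_ku$ is periodic and entire, of exponential type at most $16\pi\ell\sigma+2$. So it is a polynomial of degree $\le n_1$ in $z_k$. Also, $R_k$ preserves this property in the other variables. By Cauchy's formula, $(u-R_ku)/P(z_k)\in\HH$. Estimating the difference quotient of $P$ by the maximum of $|P'|$ in the strip, we get
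$$
\|R_k\|\le c\ell\sigma(\coth\pi A)^{16\sigma}\le b^{1/(2d)}.
$$
Let $R:=R_1\cdots R_d$, and define $D_k$ by $P(z_k)D_ku=(I-R_k)R_{k+1}\cdots R_du$. Then
$$
u=Ru+\sum_kP(z_k)D_ku,\qquad\|P(z_k)D_ku\|_\HH\le2b^{1/2}\|u\|_\HH.
$$
By the maximum principle in $z_k$,
$$
\|\phi(z_k)^iD_ku\|_\HH\le2b^{\,i-16+1/2}\|u\|_\HH,\quad0\le i\le16.
$$
Now $w_k^8-P(z_k)$ is a combination of the powers $\phi(z_k)^i$, $i\le15$, with bounded coefficients. Hence the operator $B:=\sum_k(w_k^8-P(z_k))D_k$ has norm at most $cb^{-1/2}\le1/2$. For $u':=(I+B)^{-1}u$ we obtain
$$
u=u'+Bu'=Ru'+\sum_kw_k^8D_ku',
$$
and $\|D_ku'\|_\HH\le4b^{-31/2}\|u\|_\HH\le b^{-15}\|u\|_\HH$.
\end{proof}

We bend the sides by means of the map
$$
\Phi_k(z):=z_k-\phi(z_{k-1}),\quad1\le k\le d.
$$
For real $x$ and $0\le i\le8$,
\begin{equation}\label{phi}
|\phi^{(i)}(x)|\le\sigma^c\left|\tfrac12\sin\pi\ell x\right|^{\sigma-8}.
\end{equation}
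So $\Phi$ is a diffeomorphism of the torus, and it tends to the identity in $C^8$ as $N\to\infty$.

\begin{lemma}\label{appr}
For a suitable $\kappa$, there is a real polynomial $g$ of degree $\le n_1$ such that $e:=g\circ\Phi^{-1}-G$ satisfies
$$
|e|\le1\quad\text{and}\quad|\nabla e|+|D^2e|\le c_1\rho^6+\ep^4.
$$
\end{lemma}
\begin{proof}
Put $\tau:=\exp(-(\sigma/4)^d)\le\ep^5$. Let $\tilde\kappa(z)$ be the multiple of $\exp(-\cosh(z/\delta))$ with integral $1$ over $\R$. Since $\cos1>1/2$,
$$
|\tilde\kappa(x+\ii y)|\le\frac c\delta\exp\left(-\frac12\cosh\frac x\delta\right),\quad|y|\le\delta.
$$
Multiply $\tilde\kappa$ by a fixed even smooth cutoff, equal to $1$ on $[-1/8,1/8]$ and supported in $[-1/4,1/4]$, and normalize the integral. This defines $\kappa$. We have $\cosh(x/\delta)\ge\frac12\sigma^{16d|x|}$, which is at least $\frac12\sigma^{2d}$ for $|x|\ge1/8$. Therefore
\begin{equation}\label{ker}
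|(\kappa-\tilde\kappa)^{(i)}(x)|\le\exp(-\sigma^d-|x|),\quad x\in\R,\quad0\le i\le9.
\end{equation}
Define $\tilde\psi_p$ as $\psi_p$, with $\tilde\kappa$ in place of $\kappa$. In the tube, $|\tilde\psi_p(z)|\le c\exp(-|z-p|)$. Let $s$ be the convolution of $\tilde\kappa$ with the $1$-periodic function equal to $x$ on $(-1/2,1/2)$. It satisfies the assumptions of Lemma \ref{div}. Since $\kappa$ is even, (\ref{ker}) gives
\begin{equation}\label{saw}
|s(m+x)-x|\le\tau,\quad m\in\Z,\quad|x|\le1/4.
\end{equation}
On $\R$, the derivatives of $\psi$ and $s$ of order $\le9$ are at most $\sigma^c$.

Let $f_0$ be the convolution of $f$ with a fixed real Schwartz function of integral $1$, whose Fourier transform is supported in $[-1,1]^d$. It is a polynomial of degree $\le N$. By (\ref{norm}), $|f_0(z)-f(\re z)|\le c$ for $|\im z|_\infty\le1$. Put
$$
U_p:=G_p\circ\Phi-f_0,\qquad u:=\sum_{p\in\Z^d}\tilde\psi_pU_p.
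$$
On $\R^d$, the derivatives of $U_p$ of orders $0,\dots,8$ are at most $c(1+|z-p|)^4$. In the tube $|U_p(z)|\le cb^6(1+|z-p|)^4$, since $G_p$ has degree $\le4$. So $\|u\|_\HH\le cb^6$, and we apply Lemma \ref{div} to $u$. By Cauchy's inequalities, the derivatives of $v_k$ of order $\le8$ are at most $1$ on $\R^d$. We have
\begin{equation}\label{three}
G\circ\Phi-f_0-g_0=\sum_p(\psi_p\circ\Phi-\psi_p)U_p+\sum_p(\psi_p-\tilde\psi_p)U_p+\sum_kw_k^8v_k.
\end{equation}
We claim that each of the three sums has the following properties:
\begin{itemize}
\item[(i)] its derivatives of order $\le8$ are at most $\sigma^c2^{-\sigma}$ on $\R^d$;
\item[(ii)] its derivatives of order $\le7$ are at most $\sigma^c\tau$ at each real $z$ with $\rho(\Phi(z))=0$.
\end{itemize}
Property (i) follows from (\ref{phi}) and (\ref{ker}), and (\ref{ker}) also gives (ii) for the second sum.

Let $\rho(\Phi(z))=0$. Then there is an index $j$ such that
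\begin{equation}\label{curve}
z_k\in\Z+\phi(z_{k-1}),\quad k\ne j.
\end{equation}
If $\dist(x,\Z)\le\exp(-\beta)$ and $\beta\ge\sigma/4$, then by (\ref{phi}),
$$
|\phi^{(i)}(x)|\le\sigma^c\bigl(2\ell\exp(-\beta)\bigr)^{\sigma-8}\le\exp(-\beta\sigma/4),\quad0\le i\le8.
$$
Starting from $|\phi(z_j)|\le2^{-\sigma}$ and using (\ref{curve}), we get by induction that $\dist(z_{j+m},\Z)\le\exp(-(\sigma/4)^m)$ for $1\le m\le d-1$. Since $z_{j+d-1}=z_{j-1}$, one more step gives
\begin{equation}\label{last}
|\phi^{(i)}(z_{j-1})|\le\tau,\quad0\le i\le8.
\end{equation}

The function $\psi$ is constant within $1/4$ of each integer. So, near $z$, the products $\psi_p\circ\Phi$ and $\psi_p$ differ only in their $j$th factors, whose arguments differ by $\phi(z_{j-1})$. Thus (\ref{last}) gives (ii) for the first sum.

Next, $|w_k(z)|\le\tau$ for every $k$. For $k=j-1$ this follows from (\ref{last}), and for the other $k$ from (\ref{curve}) and (\ref{saw}). Each derivative of $w_k^8$ of order $\le7$ contains the factor $w_k$, and (ii) follows for the third sum.

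Put $g:=f_0+\re g_0$ on $\R^d$. Take real parts in (\ref{three}) and compose with $\Phi^{-1}$. By (i), $|e|\le1$. Taylor's formula about the nearest point at which $\rho=0$ gives
$$
|\nabla e|+|D^2e|\le\sigma^c\bigl(2^{-\sigma}\rho^6+\tau\bigr)\le c_1\rho^6+\ep^4.
$$
The lemma is proved.
\end{proof}

\section{Proof of the positive result}
Let $f\in C$ satisfy (\ref{well}). We have $n_1\le cN(\log N)^{1/d}\log\log N$. So, for a small constant $c_2$, the choice
$$
N:=\left\lfloor\frac{c_2n}{(\log n)^{1/d}\log\log n}\right\rfloor
$$
ensures that $(2d+2)n_1\le n$. All further requirements on the size of $N$ will depend only on $Y$.

Let $\omega:=\omega_1(f,2\pi/N)$; if $f$ is constant, let $\omega$ be any positive number. Replacing $f$ by $(f-f(0))/\omega$, we have to find $T_n\in\T_n\cap\M(Y)$ with $\|f-T_n\|\le c$.

The function $f(\pi z/N)$ and the pair $NY/\pi$ satisfy the assumptions of Section 4. We apply Lemmas \ref{appr} and \ref{stab}, and return to the original variable. This yields a Morse trigonometric polynomial $g$, of degree $\le n_1$, with
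$$
\|f-g\|\le c,\qquad\|g\|\le cN.
$$
Its local minima are points $x_y$, $y\in Y^-$, and its local maxima are points $x_y$, $y\in Y^+$, where $|x_y-y|\le c/N$. It remains to move $x_y$ to $y$.

Fix trigonometric polynomials $\lambda_y$, depending only on $Y$, such that $\lambda_y(y)=1$, $\lambda_y$ vanishes at the other points of $Y^-\cup Y^+$, and $\sum_y|\lambda_y|\le2$. To get the last property, multiply any interpolating polynomials by high powers of $\prod_k\cos^2\frac{x_k-y_k}2$. Put
$$
\Xi(x):=x+\sum_y\lambda_y(x)(x_y-y).
$$
Then $\Xi(y)=x_y$, and $|\Xi(x)-x|\le c/N$ for real $x$. Also, $|\Xi(x)-x|\le c(Y)/N$ for $|\im x|_\infty\le1$. Hence $\Xi$ is a diffeomorphism of $\mathbb T^d$, close to the identity in $C^2$, and
$$
|g(\Xi(x))|\le cN\exp(2dn_1),\quad|\im x|_\infty\le1.
$$
So the $m$th Fourier coefficient of $g\circ\Xi$ is at most $cN\exp(2dn_1-\sum_k|m_k|)$. It follows that the partial Fourier sum of degree $<n$ differs from $g\circ\Xi$ by at most $\exp(-n_1)$ in $C^2$.

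The gradient of $g\circ\Xi$ vanishes on $Y^-\cup Y^+$. Correcting the partial sum by a combination of fixed trigonometric polynomials, we obtain $T_n\in\T_n$ such that
$$
\nabla T_n=0\ \text{ on }Y^-\cup Y^+,\qquad\|T_n-g\circ\Xi\|_{C^2}\le c(Y)\exp(-n_1).
$$
The last quantity is $o(\ep^3)$. Therefore Lemma \ref{stab} still applies when $g$ is replaced by $T_n\circ\Xi^{-1}$. The points $x_y$ are critical for $T_n\circ\Xi^{-1}$. By the uniqueness in that lemma, they are exactly its local minima and maxima, of the same types as for $g$. Thus $T_n\in\M(Y)$, and
$$
\|f-T_n\|\le\|f-f\circ\Xi\|+\|f-g\|+\|g\circ\Xi-T_n\|\le c.
$$
This proves Theorem \ref{T1} and the characterization in Remark \ref{R}. Taking $f=0$, we also see that $\M(Y)\ne\emptyset$.\hfill$\Box$

\section{Counterexample}
In this section the constants $c$ may depend on $d$, $r$ and $Y$. We fix the following smooth functions on $\R$:
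\begin{itemize}
\item a cutoff $\chi$, equal to $1$ on $[-2,2]$ and supported in $(-3,3)$;
\item a $4$-periodic function $\zeta$, with $|\zeta|\le2$ and $\zeta(t)=t$ for $|t|\le1$;
\item functions $\alpha_0$ and $\alpha_1$, with $\alpha_i(t+1)=\alpha_i(t)+i$ and $\alpha_i(t)=t^2$ for $|t|\le1/4$.
\end{itemize}
For $X\in\R^d$, put
$$
t(X):=X_d-\zeta(X_1),\qquad\Psi(X):=\alpha_1(t(X))+\sum_{k=2}^{d-1}\alpha_0(X_k).
$$
The function $\Psi$ has winding valleys with horizontal floors at all integer heights.

\begin{proof}[Proof of Theorem $\ref{T2}$]
We first construct $f$. Take $f_1\in\M(Y)$. Near a nondegenerate minimum the gradient takes all directions, so at some point it is a positive multiple of $(1,0,\dots,0)$. Using a cutoff, replace $f_1$ near this point by its linear Taylor polynomial. The change is small in $C^1$ and creates no critical points. After a shift of the origin and an increasing affine change of the values, we may thus assume that
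$$
f_1(x)=x_1\quad\text{on}\quad Q:=[-4a,4a]^d
$$
for some $a>0$. Let $\beta$ be a smooth nondecreasing function, with $\beta=0$ on $[-a,a]$ and $\beta'\ge1$ outside $(-2a,2a)$.

For $j\ge j_0$, where $j_0$ is large, let $h=h_j:=2^{-j}$. In the coordinates $X$ given by $x=hX+(0,\dots,0,1/j)$, put
$$
u_j(x):=h^r\,\Psi(X)\,\chi\bigl(24j^2h\,t(X)\bigr)\prod_{k=1}^{d-1}\chi(hX_k/a).
$$
The support of $u_j$ lies in $Q$ and in the slab $|x_d-1/j|\le1/(8j^2)+2h$. These slabs are pairwise disjoint. On the support $|\Psi|\le c/(j^2h)$. In the variable $X$, the derivatives of positive order of $\Psi$ are bounded, and those of the cutoff factors are $O(j^2h)$. Hence $\|u_j\|\le cj^{-2}$, and the derivatives of $u_j$ of order $r$, in the variable $x$, are at most $c$. Therefore
$$
f:=\beta\circ f_1+\sum_{j\ge j_0}u_j\in W^r.
$$

The vector field $\partial_1+\zeta'(x_1/h)\partial_d$ annihilates $t(X)$ and $\Psi(X)$. So the derivative of $u_j$ along this field is $O(j^{-2})$, and it vanishes for $|x_1|\le2a$. It follows that, for $\ep>0$ and $J\ge j_0$, the function
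$$
\beta\circ f_1+\ep f_1+\sum_{j=j_0}^Ju_j
$$
has no critical points on the supports of $u_{j_0},\dots,u_J$. Off these supports it has the same critical points as $f_1$, of the same types. So it belongs to $\M(Y)$, and $f\in\Delta^{(1)}(Y)$.

Now let $0<c_*<1$ be a constant to be chosen later, and let $n$ be large. Choose $j$ so that $\sigma:=nh_j$ satisfies
\begin{equation}\label{sig}
\frac{c_*}2\left(\frac{\log n}{\log\log n}\right)^{1/d}<\sigma\le c_*\left(\frac{\log n}{\log\log n}\right)^{1/d}.
\end{equation}
Then $j_0\le j\le2\log n$ and $1\le\sigma^d\le\log n$. Assume that $T_n\in\T_n$ has at most $n^{d-\gamma}$ disjoint wells and that
\begin{equation}\label{contra}
\|f-T_n\|\le10^{-3}h^r.
\end{equation}
Since $h=\sigma/n$, inequality (\ref{low}) will follow once we reach a contradiction.

Put $g(X):=h^{-r}T_n(x)$. Then $|g-\Psi|\le10^{-3}$ in the box
$$
B:=\bigl\{|X_k|\le a/h\ \ (k<d),\quad|X_d|\le1/(20j^2h)\bigr\}.
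$$
For $m=(m_2,\dots,m_d)\in\Z^{d-1}$, introduce the coordinates $(s,v)=(s,v_2,\dots,v_d)$ by
$$
v_k:=X_k-m_k\ \ (1<k<d),\qquad v_d:=t(X)-m_d,\qquad s:=X_1+v_d.
$$
Call the set $\{|v|\le1/4,\ |s|\le a/(2h)\}$ the $m$th {\it corridor}. We consider only those $m$ for which $(0,m)\in\frac12B$. These corridors are disjoint and lie in $B$, and there are at most $cn^{d-1}$ of them. In the $m$th corridor $\Psi=m_d+|v|^2$. Hence the height of its floor,
$$
\varphi_m(s):=\min_{|v|\le1/4}g,
$$
differs from $m_d$ by at most $10^{-3}$, while $g>m_d+1/20$ on its wall $|v|=1/4$.

If $s_1<s_2<s_3$ and $\varphi_m(s_2)<\min\{\varphi_m(s_1),\varphi_m(s_3)\}$, then the set $\{s_1<s<s_3,\ |v|<1/4\}$ is a well of $g$. Let $\mu_m$ be the largest number of disjoint wells in the corridor. A sequence of values of $\varphi_m$ that goes strictly up and down in turn has at most $\mu_m$ interior minima, hence at most $2\mu_m+2$ steps. Each step is at most $2\cdot10^{-3}$. So the total variation of $\varphi_m$ is at most $\mu_m+1$, and
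$$
\sum_m\operatorname{Var}\varphi_m\le n^{d-\gamma}+cn^{d-1}.
$$

Let $R:=\lceil\log n\rceil$. By a {\it block} we mean a cube of $R^{d-1}$ indices $m$, together with an $s$-interval of length $4R+4$ with endpoints in $4\Z$. Our range of $m$ and $s$ contains at least
$$
ch^{-d}j^{-2}R^{-d}\ge cn^d(\log n)^{-d-3}
$$
nonoverlapping blocks. So in one of them every $\varphi_m$ has variation at most $n^{-\gamma/2}$. Translate $X$ by a vector in $4\Z\times\Z^{d-1}$, and subtract the corresponding integer from $g$. We may then assume that $|g-\Psi|\le10^{-3}$ on the cube $K:=[-5R,5R]^d$, and that
\begin{equation}\label{osc}
|\varphi_m(s)-\varphi_m(s')|\le n^{-\gamma/2},\quad s,s'\in[0,4R+4],\quad m\in\{1,\dots,R\}^{d-1}.
\end{equation}

The function $g$ is of exponential type $\le\sigma$ in each variable, and $|g|\le cn^r$ on $\R^d$. Let $D:=\lceil40(d+r)R\sigma\rceil$. By Bernstein's inequality, the Taylor polynomial of $g$ of total degree $<D$ differs from $g$ on $K$ by at most
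$$
cn^r\frac{(5dR\sigma)^D}{D!}\le cn^r\exp(-D)\le\frac1{2n}.
$$
Adding a small nonzero multiple of $X_1^D+\dots+X_{d-1}^D$, we get a real polynomial $P$ of the form required in Lemma \ref{flat}, with $|P-g|\le1/n$ on $K$. Since $|P|\le cR$ on $K$, Markov's inequality gives $|\partial_d^2P|\le D^4$ there.

Let $m\in\{1,\dots,R\}^{d-1}$, $l\in\{1,\dots,R\}$ and $\theta\in[0,1/2]$. On the section $s=4l+\theta$ of the $m$th corridor we have $|X_1-4l|\le3/4$. So $\zeta(X_1)=X_1-4l$ there, and $s=4l+X_d-m_d$. Thus the section is a $(d-1)$-dimensional ball in the hyperplane $X_d=m_d+\theta$.

Let $P$ attain its minimum over this ball at $X^*$. Comparing with $\Psi$, we see that at this point $|v|\le1/8$ and $|P-m_d|<1/4$. In particular, $\partial_kP(X^*)=0$ for $k<d$. For $|\tau|\le1/8$, the point $X^*+(0,\dots,0,\tau)$ lies in the same corridor, on the section $s=4l+\theta+\tau$. By (\ref{osc}),
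$$
P\bigl(X^*+(0,\dots,0,\tau)\bigr)\ge P(X^*)-3n^{-\gamma/2}.
$$
Taking $\tau=\pm n^{-\gamma/4}$, we obtain
$$
|\partial_dP(X^*)|\le(3+D^4)n^{-\gamma/4}<n^{-\gamma/5}.
$$

For given $m_d$ and $\theta$, the choices of $l,m_2,\dots,m_{d-1}$ yield $R^{d-1}$ distinct points $X^*$. Also $R^d\ge2D^{d-1}$, because $\sigma^{d-1}=o(R)$. So Lemma \ref{flat} applies with $y=X_d$ and $\eta=n^{-\gamma/5}$. Together with (\ref{sig}), it gives
$$
\frac\gamma5\log n-\log8R\le c\sigma^d\log R\le c\,c_*^d\log n,
$$
where $c$ does not depend on $c_*$. If $c_*$ is so small that $c\,c_*^d<\gamma/10$, this is false for large $n$. Hence (\ref{contra}) is impossible, and the theorem is proved.
\end{proof}

\end{document}
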